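\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\diag}{\mathrm{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension variation by truncation]{A short proof of the Gouv\^{e}a-Mazur type theorem for Drinfeld cuspforms of level $\Gamma_1(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF_q$ be a finite field of characteristic $p$, and let $d(k,\alpha)$ be the multiplicity of the slope $\alpha$ of the $U$-operator on Drinfeld cuspforms of level $\Gamma_1(t)$ and weight $k$ for $\bF_q[t]$. Hattori proved that for $\alpha\leq m$ and $k>\alpha+1$, this number depends only on $k$ modulo $p^m$. We give a short proof, by identifying $d(k,\alpha)$ with the multiplicity of the slope $\alpha$ in an explicit $p^m\times p^m$ matrix which itself depends only on $k$ modulo $p^m$. In a separate remark we extend the theorem to $\alpha\leq p^m/2$.
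\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\bF_q$ of characteristic $p$ and put $A=\bF_q[t]$. Let $\Gamma_1(t)$ be the group of matrices in $\mathit{SL}_2(A)$ which are upper unitriangular modulo $t$. For $k\geq 2$, the Drinfeld cuspforms of level $\Gamma_1(t)$ and weight $k$ form a space $S_k(\Gamma_1(t))$ of dimension $k-1$. It carries the operator
\[
(Uf)(z)=\frac{1}{t}\sum_{\beta\in \bF_q}f\left(\frac{z+\beta}{t}\right).
\]
The $t$-adic valuations of the eigenvalues of $U$ are its slopes. We write $d(k,\alpha)$ for the number of eigenvalues of slope $\alpha$, counted with algebraic multiplicity.

Bandini and Valentino \cite{BV1,BV2} computed a matrix of $U$, and they conjectured that $d(k,\alpha)$ varies with $k$ in the way Gouv\^{e}a and Mazur \cite{GM} had predicted for elliptic modular forms. Hattori \cite[Theorem 1.1]{Hat1} established this in the following form. The purpose of this paper is to simplify its proof.

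\begin{thm}[Theorem \ref{Main}]\label{MainIntro}
For every integer $m\geq 0$ and every rational number $\alpha$ with $0\leq\alpha\leq m$, we have
\[
k_1,k_2>\alpha+1,\ k_1\equiv k_2\bmod p^m\ \Rightarrow\ d(k_1,\alpha)=d(k_2,\alpha).
\]
\end{thm}

Hattori compares the matrices of $U$ in weights $k$ and $k+p^m$ modulo $t^{p^m}$. He bounds elementary divisors, and applies a perturbation theorem \cite[Theorem 4.4.2]{Ked} to get a congruence for each coefficient of the characteristic polynomial. He then matches the Newton polygons segment by segment, by an induction modelled on \cite{Wan}. Elementary divisors and the perturbation theorem also underlie his generalization to other levels \cite{Hat2}. For $\Gamma_1(t)$ it gives the range $\frac12(\alpha+\frac12)^2<p^m$, which is the version used in his recent work \cite{Hat4}.

We instead keep the weight fixed and vary the size of the matrix. Once binomial coefficients with negative upper entry are allowed, the formula of Bandini and Valentino defines an $N\times N$ matrix $U_N^{(k)}$ for every $N$. For $N=k-1$ it represents $U$, and for $N=p^m$ it depends only on $k$ modulo $p^m$. So it suffices to see that these two sizes give the same multiplicity of the slope $\alpha$. That multiplicity is determined by the lowest power of $t$ in $\det(I-t^{-\alpha}XU_N^{(k)})$ and its coefficient, to which no index $\geq p^m$ can contribute. Elementary divisors, the perturbation theorem and the induction on slopes all disappear. The only result we quote is the formula of Bandini and Valentino, which is also the starting point of \cite{Hat1}.

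The features of this formula that we use were already exploited in \cite{Hat1}: the factor $t^j$ in the $j$-th column, the upper left entry $1$, a congruence of binomial coefficients and a block of zeros. Enlarging the matrix imitates the passage to overconvergent forms, with Lemma \ref{LemExtend} (2) in the role of Coleman's classicality theorem \cite{Col}. Estimating a characteristic series by principal minors is standard \cite{Ser}, and it also appears in \cite[Lemma 2.3]{Hat1}.

The whole proof of Theorem \ref{MainIntro} is in \S\ref{SecDim}. In \S\ref{SecRem}, which is a supplement, we combine our truncation with a symmetry found by Hattori \cite{Hat3} to weaken the hypothesis $\alpha\leq m$ to $\alpha\leq p^m/2$.

\section{Dimension variation}\label{SecDim}

Extend the $t$-adic valuation to a valuation $v$ on an algebraic closure of $\bF_q(t)$, with $v(t)=1$, and choose there a compatible system of rational powers of $t$. Fix a rational number $\alpha\geq 0$. For a square matrix $M$ over $A$, let $d(M,\alpha)$ be the number of its eigenvalues of valuation $\alpha$. Eigenvalues and roots are always counted with multiplicity.

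For arbitrary integers $a$ and $b$, let $\binom{a}{b}$ be the coefficient of $x^b$ in the power series $(1+x)^a$. For $k\geq 2$ and all $i,j\geq 0$, define $B^{(k)}_{i,j}\in\bF_p$ by
\begin{equation}\label{EqnB}
B^{(k)}_{i,j}=
\begin{cases}
\delta_{i,j}-\binom{k-2-i}{j-i}+(-1)^j\binom{k-2-i}{j} & (i\equiv j\bmod q-1),\\
0 & (\text{otherwise}).
\end{cases}
\end{equation}
In particular $B^{(k)}_{0,0}=1$. For $N\geq 1$, put
\[
U^{(k)}_N=\bigl(B^{(k)}_{i,j}\,t^j\bigr)_{0\leq i,j<N}.
\]
The formula of Bandini and Valentino \cite[(4.1)]{BV2} says that $U^{(k)}_{k-1}$ represents $U$ in a basis of $S_k(\Gamma_1(t))$. (In our normalization it is \cite[(2.1)]{Hat1}, with $i=j+h(q-1)$. Since $k-2-i\geq 0$ there, our convention for negative upper entries plays no role.) Thus $d(k,\alpha)=d(U^{(k)}_{k-1},\alpha)$.

\begin{lem}\label{LemExtend}\leavevmode
\begin{enumerate}
\item The matrix $U^{(k)}_{p^m}$ depends only on $k$ modulo $p^m$.
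\item If $N\geq k-1>\alpha$, then $d(U^{(k)}_N,\alpha)=d(k,\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
In $\bF_p[[x]]$ we have $(1+x)^{p^m}\equiv 1\bmod x^{p^m}$. Hence, for $b<p^m$, the class of $\binom{a}{b}$ in $\bF_p$ depends only on $a$ modulo $p^m$. This gives (1).

If $i\leq k-2<j$, then $0\leq k-2-i<j-i\leq j$, so every term of (\ref{EqnB}) vanishes. Therefore
\[
U^{(k)}_N=\begin{pmatrix}U^{(k)}_{k-1}&O\\ *&t^{k-1}C\end{pmatrix}
\]
for a matrix $C$ over $A$. The eigenvalues of $t^{k-1}C$ have valuation at least $k-1>\alpha$, which gives (2).
\end{proof}

Put
\[
h(\alpha)=\sum_{j\geq 0}\max\{\alpha-j,0\}.
\]

\begin{lem}\label{LemTrunc}
The number $d(U^{(k)}_N,\alpha)$ is the same for all $N>h(\alpha)$.
\end{lem}
\begin{proof}
For a finite set $S$ of indices, put $w(S)=\sum_{j\in S}(j-\alpha)$. Expansion in principal minors gives
\begin{equation}\label{EqnMinors}
\det(I-t^{-\alpha}XU^{(k)}_N)=\sum_{S\subseteq\{0,\ldots,N-1\}}(-X)^{|S|}\det(B^{(k)}_{i,j})_{i,j\in S}\;t^{w(S)}.
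\end{equation}
Collect equal powers of $t$, and let $f_N(X)\in\bF_p[X]$ be the coefficient of the lowest power which survives.

The left-hand side is the product of $1-t^{-\alpha}\lambda X$ over the eigenvalues $\lambda$ of $U^{(k)}_N$. Divide each factor by a coefficient of least valuation and reduce it to the residue field. Up to a non-zero constant, we get $1$ if $v(\lambda)>\alpha$, we get $X$ if $v(\lambda)<\alpha$, and we get $1-cX$ with $c\neq 0$ if $v(\lambda)=\alpha$. The product of these reductions is proportional to $f_N$. Hence, for every $N\geq 1$,
\begin{equation}\label{EqnCount}
d(U^{(k)}_N,\alpha)=\text{the number of non-zero roots of }f_N.
\end{equation}

The set $S=\{0\}$ contributes $-Xt^{-\alpha}$ to (\ref{EqnMinors}), and no other set contributes to this monomial. So $f_N$ is determined by the terms with $w(S)\leq-\alpha$. The negative numbers among the $j-\alpha$, $j\geq 0$, add up to $-h(\alpha)$. Thus, if $S$ contains an index $l>h(\alpha)$, then
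\[
w(S)\geq (l-\alpha)-h(\alpha)>-\alpha.
\]
The terms with $w(S)\leq-\alpha$ are therefore the same for all $N>h(\alpha)$, and so is $f_N$.
\end{proof}

\begin{thm}\label{Main}
Let $m\geq 0$ be an integer. Suppose $\alpha\leq m$, or more generally $h(\alpha)<p^m$. Then for every integer $k>\alpha+1$ we have
\[
d(k,\alpha)=d(U^{(k)}_{p^m},\alpha),
\]
and the right-hand side depends only on $k$ modulo $p^m$.
\end{thm}
\begin{proof}
If $\alpha\leq m$, then $h(\alpha)\leq h(m)=\binom{m}{1}+\binom{m}{2}<2^m\leq p^m$. Take $N=\max\{k-1,p^m\}$. Lemma \ref{LemExtend} (2) and Lemma \ref{LemTrunc} give
\[
d(k,\alpha)=d(U^{(k)}_N,\alpha)=d(U^{(k)}_{p^m},\alpha).
\]
The last assertion is Lemma \ref{LemExtend} (1).
\end{proof}

\section{Remarks}\label{SecRem}

As an example, take $q=2$ and $m=1$. Then
\[
U^{(k)}_2=\begin{pmatrix}1&0\\1&(k+1)t\end{pmatrix},
\]
so for $k>2$ the number $d(k,1)$ is one if $k$ is even and zero if $k$ is odd. For $k=2$ the eigenvalue $t$ comes from the added block, and $d(2,1)=0$. Thus the strict inequality $k>\alpha+1$ is needed.

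Theorem \ref{Main} contains the range $\frac12(\alpha+\frac12)^2<p^m$ obtained for $\Gamma_1(t)$ in \cite[Corollary 3.17]{Hat2}. Indeed, with $r=\lfloor\alpha\rfloor+1$ we have
\[
h(\alpha)=r(\alpha+\tfrac12)-\tfrac12r^2\leq\tfrac12(\alpha+\tfrac12)^2.
\]

With more work, the same truncation is valid in a range which is linear in $p^m$. To our knowledge this has not been recorded. The group ring identity below, and the idea of reading slopes from a symmetric rank profile, are due to Hattori \cite[\S\S2--4]{Hat3}, who used them to show that finite slopes lie in $\frac12\mathbb{Z}$. What we add is that they apply to the truncations $U^{(k)}_N$. We give the argument in full.

\begin{prop}\label{PropLinear}
The conclusion of Theorem \ref{Main} holds for $\alpha\leq p^m/2$.
\end{prop}
\begin{proof}
By Lemma \ref{LemExtend} we may assume $p^m<k-1$. Put $n=k-2$ and $B=(B^{(k)}_{i,j})_{0\leq i,j\leq n}$.

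\emph{A representation.} For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $0\leq i,j\leq n$, let $\rho(g)_{i,j}$ be the coefficient of $x^j$ in $(a+bx)^{n-i}(c+dx)^i$. The matrix $\rho(g)$ describes a linear substitution in binary forms of degree $n$, and $\rho$ is multiplicative. Taking the coefficient of $y^ix^j$ in $(a+bx+cy+dxy)^n$, we find
\[
\tbinom{n}{i}\rho(g)_{i,j}=\tbinom{n}{j}\rho(g^{T})_{j,i}\quad\text{in }\mathbb{Z}[a,b,c,d].
\]
Write $\binom{n}{i}=p^{e_i}\eta_i$ with $p\nmid\eta_i$, and put $H=\diag(\eta_i)$. Over $\bF_q$, the identity shows that $\rho(g)_{i,j}=0$ if $e_i<e_j$. Thus all $\rho(g)$ are block triangular when the indices are sorted by $e_i$. Let a prime denote the block diagonal part, obtained by replacing the entries with $e_i\neq e_j$ by zero. Then $\rho'$ is a representation of $\mathit{SL}_2(\bF_q)$, and the same identity gives $(H\rho'(g))^{T}=H\rho'(g^{T})$.

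\emph{The symmetry.} In the group ring $\bF_q[\mathit{SL}_2(\bF_q)]$, put
\[
\sigma=\sum_{b\in\bF_q}\left[\begin{pmatrix}1&b\\0&1\end{pmatrix}\right],\qquad
\tau=\sum_{c\in\bF_q^\times}\left[\begin{pmatrix}1&-c\\c^{-1}&0\end{pmatrix}\right].
\]
Summing powers of $b$ and $c$, we see that $\rho(\sigma)$ is strictly upper triangular and that $B=\rho(\sigma-\tau)$. Since $\sigma^2=0$, we have $(\sigma-\tau)(1-\sigma)=\sigma+\tau(\sigma-1)$. This is the sum of all elements of $\mathit{SL}_2(\bF_q)$ with upper left entry $1$ and non-zero lower right entry, so it is invariant under transposition. Hence $HB'(I-\rho'(\sigma))$ is symmetric.

By Gaussian elimination, write $B'=LRV$ over $\bF_p$, where $L$ and $V$ are lower and upper unitriangular and $R$ has at most one non-zero entry in each row and column. Let $\Sigma$ be the set of positions of these entries. The number of points of $\Sigma$ in an upper left rectangle is the rank of that corner of $B'$, which is also the rank of that corner of $HB'(I-\rho'(\sigma))$. Therefore $\Sigma$ is symmetric. Moreover $(0,0)\in\Sigma$, since $B'_{0,0}=1$.

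\emph{The slopes.} Let $1\leq N\leq k-1$, and let a subscript $N$ denote restriction to indices less than $N$. Put $E=\diag(t^{j/2})_{0\leq j<N}$. By block triangularity, $U^{(k)}_N$ has the same characteristic polynomial as $B'_NE^2=L_NR_NV_NE^2$. The latter is conjugate to $ER_NEG$, where
\[
G=(E^{-1}V_NE)(EL_NE^{-1})\equiv I\bmod t^{1/2}.
\]
For each $(i,j)\in\Sigma_N$ with $i+j<2\alpha$, multiply the $i$-th row of $I-t^{-\alpha}XER_NEG$ by $t^{\alpha-(i+j)/2}$. The resulting matrix has integral coefficients. Since $\Sigma_N$ is symmetric, its reduction is block diagonal after a permutation of indices, with blocks $-XR_{<}$, $I-XR_{=}$ and $I$. Here $R_{<}$ and $R_{=}$ are the invertible principal submatrices of $R_N$ carrying the points of $\Sigma_N$ with $i+j<2\alpha$ and $i+j=2\alpha$, respectively. The determinant of this reduction is non-zero, so it equals $f_N$, and (\ref{EqnCount}) yields
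\[
d(U^{(k)}_N,\alpha)=\#\{(i,j)\in\Sigma\mid i,j<N,\ i+j=2\alpha\}.
\]
A point of $\Sigma$ other than $(0,0)$ has $i,j\geq 1$. Thus $i+j=2\alpha\leq p^m$ forces $i,j<p^m$, and the count is the same for $N=p^m$ and $N=k-1$.
\end{proof}

The bound $p^m/2$ cannot in general be raised to $(p^m+1)/2$. For $q=2$ and $m=1,2,3$, the table in \cite{Hat1} shows
\[
d(5,\tfrac32)\neq d(7,\tfrac32),\qquad d(7,\tfrac52)\neq d(11,\tfrac52),\qquad d(11,\tfrac92)\neq d(19,\tfrac92).
\]

\end{document}
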